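\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{A Multiplane Method with Controlled Error at All Domain Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemical reactions often occur in domains that hold only a few molecules, such as the surfaces of interstellar dust grains. Their description requires the master equation, whose size is exponential in the number of species, $J$. The multiplane method replaces it by a collection of low-dimensional equations, and is known to be accurate for very small and very large domains. In this paper we address the sizes in between. We show that there the method can underestimate a population by an arbitrarily large factor, even with three species. We then modify it. The species that are traced out of each plane are replaced by a few representatives, whose fluxes preserve the moments of the rate constants up to degree $m$. We prove an explicit error bound, proportional to $2^{-m}$, which holds for every domain size, any number of species and arbitrarily fast reactions. When the species fall into a bounded number of classes and the conversion chains have bounded length, an accuracy $\epsilon$ is reached at any given domain size with $J\epsilon^{-o(1)}$ equations, both at finite times and in the steady state. This covers networks built around a few mobile species, with reactive products, and also dense networks for which the original method gives no reduction.
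\end{abstract}

\maketitle

\section{Introduction}

The kinetics of a reaction network depends on the size of the domain in which it operates. In a large domain the mean populations obey rate equations. In a small one, a molecule may be alone most of the time, and the reaction rates depend on the probability that two partners are present together. One then needs the master equation \cite{vanKampen}. This approach is well established for reactions on interstellar grains \cite{Biham2001}, but its cost is exponential in the number of reactive species \cite{Stantcheva}.

The multiplane method of Lipshtat and Biham \cite{LB} avoids this cost. It keeps one marginal distribution, or plane, for each maximal clique of the reaction graph. The species outside a plane enter through their conditional averages. For sparse networks the number of equations is linear in the number of species, $J$. Barzel, Biham and Kupferman \cite{BBK1} found close numerical agreement with the master equation and explained it in the limits of small and large grains. In a companion paper they showed asymptotic exactness in these two limits \cite{BBK2}. These results leave open the accuracy on a grain of given size, and they give no way to reach a prescribed error.

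Other reductions have different limitations. The binomial moment equations \cite{BB} can be refined by raising their order, but each additional order raises the power of $J$ in the number of equations, even for a star network. Exact lumping merges species only when their rates satisfy suitable identities \cite{Cardelli}. Approximate lumping comes with error bounds that are of first order in the violation of such identities \cite{Approx}.

In this paper we show that the accuracy of the multiplane method does not extend to intermediate grains, and we construct a version whose accuracy does. The construction divides the species into $q$ classes, and allows chains of up to $L$ successive conversions. For a total flux $\Phi$ and a time $T$, every probability computed in a plane of degree $m$ is in error by at most
\begin{equation}
(3/2)^L\,2^{-m}\,\Phi T .
\end{equation}
Similar bounds hold for the populations and the numbers of reactions. No rate constant needs to be small, and $J$ does not appear. An error $\epsilon$ can be reached with at most
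\begin{equation}
J\exp\left\{C\left[\Phi T+\ln(1/\epsilon)\right]^{1-1/(2L+2)}\right\}
\end{equation}
equations, where $C$ depends only on $q$ and $L$. Thus the linear dependence on $J$ is retained, and the cost of accuracy grows more slowly than any power of $1/\epsilon$.

Replacing a distribution by a few points with the same moments is an old idea. It is used in aerosol dynamics \cite{McGraw} and in the statistics of mixtures \cite{Ghosal}. The closest analogue that we know is the replacement of a quantum bath by a few modes \cite{deVega}, where polylogarithmically many modes suffice \cite{Baths}. Those baths are Gaussian and act through a two-time correlation function. Here the eliminated particles compete for partners, turn into other species and may react with one another. The new ingredient is an estimate, in Sec.~\ref{analysis}, that handles these effects one particle at a time and is uniform in the reaction rates.

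Section~\ref{equations} sets out the master equation and the multiplane equations. Section~\ref{failure} presents the counterexample. The modified method is described in Sec.~\ref{method}, its error is analyzed in Sec.~\ref{analysis}, and its equations are counted in Sec.~\ref{cost}. Applications are considered in Sec.~\ref{applications}, and Sec.~\ref{summary} contains a summary and discussion.

\section{The Master Equation and the Multiplane Equations}
\label{equations}

\subsection{The Master Equation}

We use the surface model of Ref.~\cite{BBK1}. A grain has $S$ adsorption sites. Particles of species $X_i$, $i=1,\dots,J$, arrive at the rate $F_i=f_iS$. Each of them desorbs at the rate $W_i>0$ and sweeps the surface at the rate $A_i=a_i/S\ge0$. If $X_i$ and $X_j$ react, they do so at the rate $r_{ij}(\bn)=(A_i+A_j)n_in_j$ for $i\ne j$, and $r_{ii}(\bn)=A_in_i(n_i-1)$. Here $\bn$ is the vector of populations. A reaction yields at most one reactive particle. If it yields none, we call its product inert.

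Let $\Phi=\sum_iF_i$, let $\be_i$ be the unit vectors, and let $\mathbf{s}_{ij}$ be the change in $\bn$ caused by a reaction. The master equation reads
\begin{equation}
\dot P(\bn)=\sum_iF_iP(\bn-\be_i)-\Phi P(\bn)+(\mathcal{L}P)(\bn),
\label{master}
\end{equation}
where
\begin{align}
(\mathcal{L}P)(\bn)={}&\sum_iW_i\left[(n_i+1)P(\bn+\be_i)-n_iP(\bn)\right]\nonumber\\
&+\sum_{\text{reactions}}\left[r_{ij}(\bn-\mathbf{s}_{ij})P(\bn-\mathbf{s}_{ij})-r_{ij}(\bn)P(\bn)\right].
\end{align}
In time-dependent problems the grain is empty at $t=0$.

\subsection{The Multiplane Equations}

The basic example of Ref.~\cite{BBK1} consists of the reactions $X_1+X_2\to X_4$ and $X_1+X_3\to X_5$, with inert products. We take $A_1+A_2=A_1+A_3=k$. The plane of $X_1$ and $X_2$ satisfies
\begin{align}
\dot P(n_1,n_2)={}&F_1[P(n_1-1,n_2)-P(n_1,n_2)]+F_2[P(n_1,n_2-1)-P(n_1,n_2)]\nonumber\\
&+W_1[(n_1+1)P(n_1+1,n_2)-n_1P(n_1,n_2)]\nonumber\\
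&+W_2[(n_2+1)P(n_1,n_2+1)-n_2P(n_1,n_2)]\nonumber\\
&+k[(n_1+1)(n_2+1)P(n_1+1,n_2+1)-n_1n_2P(n_1,n_2)]\nonumber\\
&+k[(n_1+1)\av{N_3}_{n_1+1}P(n_1+1,n_2)-n_1\av{N_3}_{n_1}P(n_1,n_2)].
\label{mp}
\end{align}
The conditional average $\av{N_3}_{n_1}$ is taken from the second plane, whose equation is obtained by exchanging the indices 2 and 3.

The equations may be truncated by blocking arrivals at positive cutoffs. A steady state then exists by Brouwer's theorem. Indeed, given the conditional averages, each plane is a finite irreducible Markov chain, and its steady state returns new averages continuously.

\section{Grains of Intermediate Size}
\label{failure}

Choose $W_1=W_2=W_3=1$, $F_1=1$, $F_2=F_3=3$ and $k>16$. Without reactions the three populations would be of order one, so the grain is neither small nor large. We claim that every steady state of the multiplane equations, either truncated or with finite conditional averages, satisfies
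\begin{equation}
\av{N_1}_{\rm MP}\le\frac{2e}{k-16},
\qquad\text{whereas}\qquad
\av{N_1}\ge\frac{e^{-6}}{7}
\label{counter}
\end{equation}
in the steady state of the master equation. The ratio of the true population to the computed one therefore diverges as $k\to\infty$.

Consider first the master equation. The population of $X_2$ and $X_3$ together is bounded by its value without reactions, which is Poisson with mean 6. An $X_1$ particle that arrived a time $s$ ago is certainly still present if it met no partner on arrival, no partner has arrived since, and it has not desorbed. This has probability at least $e^{-6}e^{-6s}e^{-s}$. Integration over $s$ gives the second inequality.

To prove the first, let $\pi_n$ be the marginal probability that $N_1=n$. Below the cutoff, the balance of probability between $n$ and $n+1$ gives
\begin{equation}
\pi_n=(n+1)\left[1+k\av{N_2}_{n+1}+k\av{N_3}_{n+1}\right]\pi_{n+1}
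\label{balance}
\end{equation}
in either plane. Hence the two planes have the same $\pi_n$. Moreover $\pi_n\le\pi_1/n!$ for $n\ge1$, so that $\av{N_1}_{\rm MP}\le e\pi_1$. Summing Eq.~(\ref{balance}) shows that the production rates $R_4=k\av{N_1N_2}$ and $R_5=k\av{N_1N_3}$ obey $R_4+R_5\le1$.

The balance between $n_2=0$ and $n_2=1$ gives
\[
3P(N_2=0)\le P(N_2=1)+R_4\le1-P(N_2=0)+R_4 ,
\]
so $P(N_2=0)\le(1+R_4)/4$. Also $P(N_1\ge1,N_2\ge1)\le R_4/k$. Using the same bounds in the other plane, we obtain
\begin{equation}
P(N_1=0,N_2\ge1)+P(N_1=0,N_3\ge1)\ge\frac54-\frac1k .
\label{lower}
\end{equation}

Next, let $r_4=k\pi_1\av{N_2}_1\le R_4$ and $r_5=k\pi_1\av{N_3}_1\le R_5$. Consider the set of states with $n_1=1$ and $n_2\ge1$, whose probability is at most $r_4/k$. The flow into this set is at least $P(N_1=0,N_2\ge1)$. The flow out of it by reaction with $X_2$ is $r_4$. The other exits are the arrival of $X_1$, the two desorption processes and the last term of Eq.~(\ref{mp}). Their total rate is at most $3+r_5/\pi_1$. Thus
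\begin{equation}
P(N_1=0,N_2\ge1)\le r_4+\frac{r_4}{k}\left(3+\frac{r_5}{\pi_1}\right).
\end{equation}
We add the corresponding inequality for $X_3$, and use $r_4+r_5\le1$ and $r_4r_5\le1/4$. Comparison with Eq.~(\ref{lower}) gives
\begin{equation}
\frac54-\frac1k\le1+\frac3k+\frac1{2k\pi_1}.
\end{equation}
Therefore $\pi_1\le2/(k-16)$, which completes the proof of Eq.~(\ref{counter}).

The cause of the failure is that a conditional average cannot express the absence of a partner. On the real grain, $X_1$ survives during the periods in which both $X_2$ and $X_3$ are absent. In Eq.~(\ref{mp}), $X_3$ removes $X_1$ at a steady rate. This suggests keeping some actual particles in each plane, to stand for the species that were traced out.

\section{The Method of Representative Species}
\label{method}

Suppose that $X_1$ reacts with many species $X_j$, with inert products. These species differ only in the two numbers $W_j$ and $a_j$. If their effect on $X_1$ is a smooth function of these numbers, a few species with suitably chosen fluxes should reproduce it, as the nodes of a quadrature rule reproduce an integral. We now formulate this for complex networks.

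\subsection{Classes of Species}

We divide the species into $q$ classes. Some of the classes that contain a single species are designated as the \emph{core}. All other species are \emph{peripheral}. We require the following.
\begin{enumerate}
\item[(i)] Whether two particles can react depends only on their classes.
\item[(ii)] Within a class, the largest $W_j$ is at most twice the smallest, and the same holds for $a_j$.
\item[(iii)] Two core particles give a core or an inert product. Two peripheral particles give an inert product. A core particle and a peripheral particle may give any product.
\item[(iv)] A chain of peripheral species, each produced from the previous one by reaction with a core species, has at most $L$ members, where $L\ge1$.
\end{enumerate}
Any network meets these conditions if all its species are placed in the core. The method is useful when $q$ and $L$ remain bounded as $J$ grows.

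The \emph{family} of a peripheral species consists of that species and the peripheral species into which it can be converted. It has at most $D=1+q+\dots+q^{L-1}$ members. If two core species happen to produce a peripheral one, condition (iii) can be restored by adding a separate copy of its family to the core.

Let $\bar W$ and $\bar A$ be the midpoints of the ranges of $W_j$ and $A_j$ in a class. By (ii), its members satisfy
\begin{equation}
W_j=\bar W(1+u_j),\qquad A_j=\bar A(1+v_j),\qquad|u_j|,|v_j|\le1/3,
\label{uv}
\end{equation}
where we set $v_j=0$ if $\bar A=0$.

\subsection{The Choice of Representatives}

A \emph{route} is a sequence $\rho=(\kappa_0,c_1,\kappa_1,\dots,c_r,\kappa_r)$, with $0\le r\le L$. The $c_s$ are core species, and the $\kappa_s$ are classes. The class $\kappa_0$ is peripheral, as are all later ones except possibly the last, which may be a core class or the symbol ``inert''. We say that $X_j$ follows $\rho$ if it belongs to $\kappa_0$, its product with $c_1$ belongs to $\kappa_1$, the product of that with $c_2$ belongs to $\kappa_2$, and so on. In this case we set $\chi_\rho(j)=1$, and denote the peripheral species visited by $j_1=j,j_2,\dots,j_l$. Otherwise $\chi_\rho(j)=0$. There are at most $(q+1)^{2L+1}$ routes.

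The \emph{features} of a peripheral species are the numbers
\begin{equation}
g(j)=\chi_\rho(j)\prod_{s=1}^lu_{j_s}^{\alpha_s}v_{j_s}^{\beta_s},
\label{features}
\end{equation}
where $\alpha_s$ and $\beta_s$ are nonnegative integers. The degree of a feature is $\sum_s(\alpha_s+\beta_s)$. The number of features of degree at most $m$ does not exceed
\begin{equation}
K_m=(q+1)^{2L+1}(m+1)^{2L}.
\end{equation}

Given fluxes $G_j\ge0$ of the peripheral species, there are fluxes $G^{(m)}_j\ge0$, at most $K_m$ of them nonzero, such that
\begin{equation}
\sum_jG^{(m)}_jg(j)=\sum_jG_jg(j)\qquad\text{for all features of degree at most }m.
\label{match}
\end{equation}
The species with $G_j^{(m)}>0$ are the \emph{representatives}. The features of degree zero with $r=0$ are the indicators of the classes, so the total flux is preserved.

This statement is Carath\'eodory's theorem, and its proof is an algorithm (see also Ref.~\cite{Litterer}). Add the species to a list one at a time. Whenever $K_m+1$ of them have positive flux, their feature vectors are linearly dependent. Subtract a multiple of the dependence from the fluxes, chosen so that one flux vanishes and none becomes negative. Since the features do not involve $S$, the same representatives serve for all grain sizes.

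\subsection{The Planes}

There is one plane for the core, and one for each peripheral species with a nonzero flux.

In the core plane, $G$ consists of all the peripheral fluxes. We replace it by $G^{(m)}$ and write Eq.~(\ref{master}) for the core and the families of the representatives.

In the plane of $X_i$, $G$ consists of all the peripheral fluxes except $F_i$, and is again replaced by $G^{(m)}$. The flux $F_i$ is kept, and feeds a separate copy of the family of $X_i$. The populations $N_j^{(i)}$ of this copy count the $X_j$ particles that arrived as $X_i$. By (iii), the population of a peripheral species is $N_j=\sum_iN_j^{(i)}$. Its rate of reaction with any core species, or with any class, is a similar sum. If individual reactions between two peripheral species are wanted, one uses planes that keep two fluxes. The error bound below is the same for these, but they number up to $J^2$.

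Each plane is an ordinary master equation for at most $q+(K_m+1)D$ species, whatever the value of $J$. The planes are linear and can be solved independently. Their representatives can all be found with $J$ times a polynomial in $K_m$ arithmetic operations. To do so, store the output of the algorithm for each initial and each final segment of the list of species, and merge the two segments that omit $i$.

In the example of Sec.~\ref{failure}, the core is $X_1$, and Eq.~(\ref{match}) is solved by one representative with flux 6. The core plane is then two-dimensional and gives the exact distribution of $N_1$.

\section{Analysis of the Method}
\label{analysis}

\subsection{The Error Bound}

It is convenient to follow individual particles. A particle of species $X_j$ desorbs at the rate $W_j$, and initiates a reaction with each available partner at the rate $A_j$. This reproduces the rates $r_{ij}$. A reactive product inherits the label of its peripheral reactant if there is one, and of the older reactant otherwise.

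Fix a plane and a time $T$. Particles that arrive through the fluxes $G$ or $G^{(m)}$ are called \emph{replaced}, and the others are called \emph{kept}. The \emph{history} $\omega$ lists the events in $[0,T]$, with their times, the particles involved and the initiator of each reaction. It gives the class of every particle at every time, and also the species of every kept particle. The only information omitted is the species, within their classes, of the replaced particles.

The main result is the following. \emph{Let $\phi$ be a function of the history with $0\le\phi\le Y$, where $Y$ depends only on the arrivals of the kept particles. Then its average in the plane and its exact average satisfy}
\begin{equation}
\left|\av{\phi}_{\rm plane}-\av{\phi}\right|\le\delta_m\,\Phi T\,\av{Y},
\qquad\delta_m=(3/2)^L\,2^{-m}.
\label{main}
\end{equation}

Three choices of $Y$ cover the quantities of interest.
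\begin{itemize}
\item $Y=1$ applies to any probability concerning the core and the kept family, including joint probabilities at different times.
\item The number of $X_i$ arrivals, with mean $F_iT$, bounds $N_j^{(i)}$. It also bounds the number of these particles that react with a given class in a given time interval. The error for a rare species is thus proportional to its own flux.
\item The number of core arrivals bounds the core populations and the number of reactions between core particles. This is because, by (iii), no reaction increases the total core population.
\end{itemize}
Applying Eq.~(\ref{main}) separately to the sums of the overestimated and of the underestimated populations, in each plane, gives
\begin{equation}
\sum_{j=1}^J\left|\av{N_j(t)}_{\rm planes}-\av{N_j(t)}\right|\le2\delta_m(\Phi T)^2,\qquad t\le T .
\end{equation}

To prove Eq.~(\ref{main}), we first factorize the probability density of a history. Condition on all the arrival times and on the species of the kept arrivals. These data have the same distribution in the plane and in the exact system, because the total flux is preserved. Label the replaced particles by $p=1,\dots,n$. Their species on arrival are independent. They have the distribution $\mu=G/\sum_jG_j$ in the exact system, and $\mu'=G^{(m)}/\sum_jG_j$ in the plane.

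The density of a history is the product of the rates of its events, multiplied by the exponential of minus the time integral of the total rate. A particle contributes $W+AZ(t)$ to the total rate, where $Z(t)$ is the number of its available partners. By (i), $Z(t)$ is determined by $\omega$. If particle $p$ arrives as species $j(p)$, the density is therefore
\begin{equation}
\Psi_0(\omega)\prod_{p=1}^n\psi_p(\omega;j(p)).
\end{equation}
Here $\Psi_0\ge0$ collects the factors of all particles whose species is recorded, including the core products of replaced particles. The remaining factors are
\begin{equation}
\psi_p(\omega;j)=\chi_\rho(j)\prod_{s=1}^lW_{j_s}^{d_s}A_{j_s}^{d'_s}\exp\left(-W_{j_s}t_s-A_{j_s}z_s\right).
\label{psi}
\end{equation}
In this formula $\rho$ is the route of particle $p$, and $s$ runs over the stages of its life as a peripheral particle. Stage $s$ lasts a time $t_s$, and $z_s\ge0$ is the integral of $Z(t)$ over it. We have $d_s=1$ if the stage ends in desorption, and $d'_s=1$ if it ends in a reaction initiated by $p$. Otherwise these exponents vanish. All of $\rho,l,t_s,z_s,d_s,d'_s$ are determined by $\omega$, and $d_s+d'_s\le1$.

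Next, we deform the rates. Let $\psi_p(\omega;j,\zeta)$ be given by Eq.~(\ref{psi}), with every $u$ and $v$ in Eq.~(\ref{uv}) multiplied by a complex number $\zeta$. The original factor corresponds to $\zeta=1$. For real $\zeta$ with $|\zeta|\le2$ the deformed rates are nonnegative. Giving each replaced particle its own such value defines another Markov process. Its density is normalized, so that
\begin{equation}
\int d\omega\,\Psi_0(\omega)\prod_p\psi_p(\omega;j(p),\zeta_p)=1
\qquad\text{for all }j(p)\text{ and all }\zeta_p\in[-2,2].
\label{norm}
\end{equation}
The integral includes the sum over the discrete data of the history.

For complex $|\zeta|\le2$, the number $1+\zeta u$ lies within a distance $2/3$ of 1. Its argument is at most $\arcsin(2/3)$ in absolute value, so
\[
|1+\zeta u|\le\frac3{\sqrt5}\,{\rm Re}\,(1+\zeta u)\le\frac32\,(1+u\,{\rm Re}\,\zeta),
\]
and likewise for $v$. The modulus of each exponential in Eq.~(\ref{psi}) depends only on ${\rm Re}\,\zeta$. There are at most $L$ prefactors, and hence
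\begin{equation}
|\psi_p(\omega;j,\zeta)|\le(3/2)^L\,\psi_p(\omega;j,{\rm Re}\,\zeta).
\label{dom}
\end{equation}
The sizes of the rates play no part in this inequality.

For a real vector $\sigma$, write $\psi_p(\omega;\sigma)=\sum_j\sigma_j\psi_p(\omega;j)$ and $\|\sigma\|=\sum_j|\sigma_j|$. Suppose that $\sum_j\sigma_jg(j)=0$ for all features of degree at most $m$. The function
\[
f(\zeta)=\sum_j\sigma_j\psi_p(\omega;j,\zeta)
\]
is entire. The coefficient of $\zeta^d$ in $\psi_p(\omega;j,\zeta)$ is a linear combination of features of degree $d$. The coefficients of this combination do not depend on $j$, because $\omega$ records the classes. Thus $f(\zeta)/\zeta^{m+1}$ is entire as well, and Cauchy's formula gives
\begin{equation}
\psi_p(\omega;\sigma)=f(1)=\frac1{2\pi i}\oint_{|\zeta|=2}\frac{f(\zeta)\,d\zeta}{\zeta^{m+1}(\zeta-1)} .
\end{equation}
On the contour $|\zeta-1|\ge1$. Using Eq.~(\ref{dom}), we find
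\begin{equation}
|\psi_p(\omega;\sigma)|\le\delta_m\sum_j|\sigma_j|\int_0^{2\pi}\frac{d\theta}{2\pi}\,\psi_p(\omega;j,2\cos\theta).
\label{key}
\end{equation}
For every history, the right hand side is $\delta_m\|\sigma\|$ times a mixture of the factors that appear in Eq.~(\ref{norm}).

We may apply this estimate to any number of particles at once. Assign to each particle a vector $\sigma^p$, which is either a probability distribution or a vector that annihilates the features up to some degree $m_p$. Set $B_p=1$ in the first case and $B_p=\delta_{m_p}\|\sigma^p\|$ in the second. Equations~(\ref{norm}) and (\ref{key}) give
\begin{equation}
\int d\omega\,\Psi_0(\omega)\prod_p\left|\psi_p(\omega;\sigma^p)\right|\le\prod_pB_p .
\label{product}
\end{equation}

Finally, change the distribution from $\mu$ to $\mu'$ one particle at a time. The difference between the two densities becomes a sum of $n$ terms. In each term one particle has $\sigma=\mu-\mu'$, and all the others have probability distributions. By Eqs.~(\ref{match}) and (\ref{product}), each term has absolute integral at most $2\delta_m$. The difference integrates to zero, so we may subtract $Y/2$ from $\phi$. The conditional averages of $\phi$ then differ by at most $n\delta_mY$. The number $n$ is independent of the kept arrivals, and $\av{n}\le\Phi T$. This proves Eq.~(\ref{main}).

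\subsection{The Limit of Small Grains}

The modified method retains the accuracy of the original one on small grains. Fix $T$, $m$ and the constants $f_j$, $a_j$ and $W_j$, and let $S\to0$. Consider the $r$th successive reaction with the core of a particle that arrived as $X_i$. It requires at least $r$ core arrivals. We may therefore take $Y$ to be the number of $X_i$ arrivals when there are at least $r$ core arrivals, and zero otherwise. Then $\av{Y}=O(S^{r+1})$, and the error in the mean number of these reactions is $O(S^{r+2})$.

If $X_i$ and its $r$ partners all have positive fluxes, and the reaction rates are positive, the mean number itself is of order $S^{r+1}$. Indeed, it suffices that these particles arrive in the right order with no other arrivals, and the reactions become faster as $S$ decreases. The relative error is thus $O(S)$, already for $m=0$.

\subsection{The Steady State}
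\label{steady}

Let $W=\min_iW_i$ and $\nu=\Phi/W$. A grain that starts empty can be coupled to one in the steady state so that they agree from time $t$ onward, except with probability
\begin{equation}
\eta(t)\le\exp(-We^{-\nu}t).
\label{eta1}
\end{equation}
If all the products are inert, one can achieve
\begin{equation}
\eta(t)\le\nu e^{-Wt}.
\label{eta2}
\end{equation}

To show Eq.~(\ref{eta1}), split each desorption rate into $W$ and $W_i-W$. Give every arriving particle an exponential clock of rate $W$, which triggers the first part. A reactive product inherits the clock of one reactant, and clocks that lose their particle keep running. The number $Q$ of running clocks bounds the total population. It is an immigration--death process, with a Poisson steady state of mean $\nu$. Use the same arrivals and clocks on both grains. When $Q$ for the stationary grain first vanishes, both grains are empty, and we let them evolve identically afterwards.

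The process $Q$ is reversible and has spectral gap $W$. For a function $h$ with $h(0)=0$, the Cauchy--Schwarz inequality gives $\av{h}^2\le(1-e^{-\nu})\av{h^2}$. Its variance is therefore at least $e^{-\nu}\av{h^2}$. It follows that the process killed at zero decays in mean square at a rate of at least $We^{-\nu}$, which gives Eq.~(\ref{eta1}). This is the standard hitting time estimate for reversible chains \cite{Aldous}.

For Eq.~(\ref{eta2}) we use a coupling familiar from annihilation processes \cite{Baccelli}. Take two grains that differ by one extra particle, and let the common particles behave identically. If the extra particle reacts, its partner becomes the extra particle on the other grain. The difference thus remains a single particle, and it disappears at a rate of at least $W$. The steady state differs from the empty grain by at most $\nu$ particles on average. Adding these differences one at a time gives Eq.~(\ref{eta2}).

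On both grains, the total population at time $t$ and the number of reactions in $[t,t+1/W]$ are stochastically bounded by a Poisson variable of mean $2\nu$. By the Cauchy--Schwarz inequality, the mean of any population, or of any reaction count in this interval, is within $(1+2\nu)\sqrt{\eta(t)}$ of its steady-state value. Hence the steady-state populations, and the reaction rates in units of $W$, are obtained to within $\epsilon$ by integrating up to
\begin{equation}
T=\frac1W\left[1+2e^{\nu}\ln\frac{1+2\nu}{\epsilon}\right],
\qquad\text{or}\qquad
T=\frac1W\left[1+\ln\frac{(1+2\nu)^3}{\epsilon^2}\right]
\label{times}
\end{equation}
when all the products are inert.

\section{The Number of Equations}
\label{cost}

We now count the equations needed to obtain probabilities, populations and reaction counts with an error of at most $\epsilon\av{Y}$. Here $\epsilon\le1/2$, and $Y$ is either 1 or the number of arrivals of some of the kept species. The letter $C$ denotes constants that depend only on $q$ and $L$. We give two constructions. The first is better for large grains, and the second for high accuracy.

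\subsection{Ordinary Planes}

The planes of Sec.~\ref{method} require
\begin{equation}
N_E\le J\exp\left[C\ln^{2L+1}\left(\frac{2+\Phi T}{\epsilon}\right)\right]
\label{cost1}
\end{equation}
equations. Since $\Phi\propto S$, this is quasi-polynomial in the grain size.

To see this, choose the smallest $m$ with $\delta_m\Phi T\le\epsilon/2$. Block arrivals when the total population reaches $n_{\max}=\lceil e^2\Phi T+\ln(2/\epsilon)\rceil$. The truncation has no effect unless there are more than $n_{\max}$ arrivals. The additional error is thus at most $\av{Y}$ times the probability that a Poisson variable of mean $\Phi T$ is at least $n_{\max}$. This probability is at most $(e\Phi T/n_{\max})^{n_{\max}}\le\epsilon/2$. Each plane has at most $(n_{\max}+1)^{q+(K_m+1)D}$ states, and Eq.~(\ref{cost1}) follows.

\subsection{Multilevel Planes}

In Eq.~(\ref{product}) the small factors of different particles multiply. It is therefore unnecessary to treat all particles to a high degree at the same time. This is the principle of Smolyak's sparse grids \cite{Smolyak}. We use it to show that
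\begin{equation}
N_E\le J\exp\left\{C\left[\Phi T+\ln(1/\epsilon)\right]^{1-1/(2L+2)}\right\}
\label{cost2}
\end{equation}
equations suffice.

Take $G^{(m)}=G$ as soon as $K_m\ge J$, and write $G$ as the finite sum of the signed fluxes
\begin{equation}
H^{(0)}=G^{(0)},\qquad H^{(m)}=G^{(m)}-G^{(m-1)},\quad m\ge1 .
\end{equation}
Each level $m$ feeds its own copy of the families involved. An arrival at level $m$ is assigned the weight $m+1$, and a kept arrival the weight 1. We add to the state a counter $w$, equal to the total weight of all the arrivals so far. The equations of the plane become
\begin{equation}
\dot P(\bn,w)=\sum_xH_xP(\bn-\be_x,w-w_x)-\Phi P(\bn,w)+(\mathcal{L}P)(\bn,w),
\label{signed}
\end{equation}
with $P(\mathbf 0,0)=1$ initially. The index $x$ runs over the kept species and the species of all levels, with fluxes $H_x$ and weights $w_x$. Summing over $w$ and merging the levels gives the exact master equation.

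The counter never decreases, so the equations with $w\le M$ form a closed system. We retain only these. The variables may now be negative, but averages and time-integrated reaction rates are computed from them as usual. We show that their error is at most
\begin{equation}
\Lambda\,(2/3)^Me^{\Lambda\Phi T}\av{Y},\qquad\Lambda=\tfrac32\left[1+12\,(3/2)^L\right].
\label{signederror}
\end{equation}

Expand the solution of Eq.~(\ref{signed}) in the sequence of events, and condition on the arrivals as in Sec.~\ref{analysis}. The result is a sum over the levels $m_1,\dots,m_n$ of the replaced particles. In each term, particle $p$ has the vector $\sigma^p=H^{(m_p)}/\sum_jG_j$. At level zero this is a probability distribution. At level $m\ge1$ it has norm at most 2 and annihilates the features up to degree $m-1$. By Eq.~(\ref{product}), the absolute integral of the term is at most $\prod_pb_{m_p}$, where
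\[
b_0=1,\qquad b_m=2\delta_{m-1}=4\,(3/2)^L2^{-m}.
\]

The truncation affects only the terms with $w>M$ at time $T$, and changes the observable in each of them by at most $Y$. We bound the indicator of $w>M$ by $(3/2)^{w-M}$ and sum over the levels. Each replaced particle contributes the factor $\sum_mb_m(3/2)^{m+1}=\Lambda$, and each kept particle contributes $3/2\le\Lambda$. The total number of arrivals, $n_{\rm tot}$, is Poisson with mean $\Phi T$. For our choices of $Y$ this gives $\av{Y\Lambda^{n_{\rm tot}}}\le\Lambda e^{(\Lambda-1)\Phi T}\av{Y}$, which proves Eq.~(\ref{signederror}). A cutoff $M\le C[\Phi T+\ln(1/\epsilon)]$ is therefore sufficient.

It remains to count the states. Give each peripheral particle the weight with which it arrived, and each core particle the weight 1. The total weight on the grain is then at most $w\le M$. Level $m\ge1$ contains at most $2K_mD$ species, so there are at most $C\gamma^{2L}$ species of weight $\gamma$, for every $\gamma\ge1$. For $0<\lambda\le1$, the number $\mathcal N$ of population vectors of total weight at most $M$ satisfies
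\begin{equation}
\mathcal N\le e^{\lambda M}\prod_{\gamma\ge1}\left(1-e^{-\lambda\gamma}\right)^{-C\gamma^{2L}} .
\end{equation}
Expanding the logarithm gives
\begin{equation}
\ln\mathcal N\le\lambda M+C\sum_{i\ge1}\frac1i\sum_{\gamma\ge1}\gamma^{2L}e^{-i\lambda\gamma}.
\end{equation}
The inner sum is at most the corresponding integral plus the maximum of the summand. It is thus at most $(2L)!\,[(i\lambda)^{-2L-1}+(i\lambda)^{-2L}]$, and $\ln\mathcal N\le\lambda M+C\lambda^{-2L-1}$. The choice $\lambda=M^{-1/(2L+2)}$ yields $\ln\mathcal N\le CM^{1-1/(2L+2)}$. Multiplying by the $M+1$ values of the counter and by the number of planes proves Eq.~(\ref{cost2}).

\subsection{Steady-State Calculations}

For the steady state we insert the times of Eq.~(\ref{times}) and solve the planes with the tolerance $\epsilon/(1+\Phi T)$. Every population, and every reaction rate in units of $W$, that the planes provide is then in error by at most $2\epsilon$.

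At any fixed $\nu$ we have $\Phi T=O(\ln(1/\epsilon))$, and Eq.~(\ref{cost2}) gives
\begin{equation}
N_E\le J\epsilon^{-o(1)}\qquad(\epsilon\to0).
\end{equation}
This is uniform in $J$ and in the rate constants, at given $q$, $L$ and $\nu$. When $\nu$ is also large, Eq.~(\ref{cost1}) gives $N_E\le J\exp\{C[\nu+\ln(1/\epsilon)]^{2L+1}\}$. With inert products this improves to $N_E\le J\exp\{C\ln^{2L+1}[(2+\nu)/\epsilon]\}$.

\section{Applications to Surface Chemistry}
\label{applications}

Many grain-surface networks consist of a few mobile species, and of heavy species that react with the mobile ones but not with each other. Suppose that the core has $h$ species. Divide the $(W,a)$ plane into boxes that span a factor of two in each direction, with separate boxes for $a=0$. If the peripheral species occupy $B$ boxes, then conditions (i) and (ii) hold with
\begin{equation}
q\le h+2^hB .
\end{equation}
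The number $B$ is at most logarithmic in the range of each of the two rates, however many species there are.

All three networks treated in Ref.~\cite{BBK1} are of this form. For the methanol network one may take H, O and OH as the core. The peripheral species form the chain CO, HCO, H$_2$CO, H$_3$CO, so that $L=4$. With only seven species there is nothing to eliminate. The reduction appears when many such chains are present, for example when each heavy molecule comes in many variants with different binding energies. The size of each plane then stays bounded as variants are added.

The method also applies to dense networks. If every two particles can react and the products are inert, the graph is a single clique, and the original multiplane equations are the complete master equation. Here one can take an empty core, $q=B$ and $L=1$. All the populations, and the total reaction rate of each species, then follow from a number of equations that is linear in $J$.

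\section{Summary and Discussion}
\label{summary}

The multiplane method was known to be accurate for small and for large grains. We have shown that between these limits its relative error is unbounded, already for the simplest network on which it was tested. Replacing the conditional averages by representative species removes this failure. The error then obeys Eq.~(\ref{main}) at every grain size and for all rate constants, and decreases exponentially with the degree $m$. The bound applies to entire distributions as well as to populations and reaction counts. For bounded $q$ and $L$, the number of equations is linear in the number of species and subpolynomial in the inverse error.

These results are analytical, and we have made no numerical tests. The constants are worst-case bounds and grow rapidly with $q$ and $L$. For a small network the complete master equation may well be cheaper. The method guarantees no saving for sparse networks whose species cannot be grouped into few classes, such as a long path. For these the original multiplane method remains inexpensive, subject to the failure found in Sec.~\ref{failure}. Also, with reactive products our bound on the relaxation time is exponential in $\nu$, so the steady-state estimate is weaker on large grains than the estimate at finite times.

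A related question concerns genetic networks, in which a molecule can produce others without being consumed. The proof of Eq.~(\ref{dom}) relies on each particle contributing a bounded number of rate factors to the density of a history. That property fails in such networks, and we leave their treatment open.

\end{document}
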